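\documentclass[10pt,a4paper]{article}
\usepackage{times,mathrsfs,amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\slim}{s-lim}
\numberwithin{equation}{section}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\addvspace{2ex}\noindent
  \refstepcounter{para}{\bf\thepara}\hspace{2mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
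\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Graded algebras and inverse scattering\\
for many-body systems of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve the inverse scattering problem for $N$-body Hamiltonians with
bounded non-local many-body forces of finite range. If no subsystem has
a compactly supported eigenfunction, the scattering operators of the
subsystems determine the Hamiltonian up to conjugation by a unique
unitary operator of finite range. Hence they determine exactly the
spectrum in every large periodic box, and we obtain a quantization
condition of L\"uscher type. The number of particles is arbitrary, and
bound clusters and threshold resonances are allowed. The proofs rest on
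an algebra graded by the cluster decompositions and on a uniqueness
theorem of Rellich type.
\end{abstract}
\tableofcontents

\section{Introduction and main results}

We explain here the two questions treated in this paper, fix the
framework, and state the three theorems which answer them. Earlier work
and the origin of our tools are discussed in \S\ref{p:q} and
\S\ref{p:com}.

\para\label{p:q}{\bf Two questions about on-shell data}

By \emph{on-shell data} of a system of particles one means the
scattering operators of the system and of its subsystems. If the forces
are given by local potentials, these data determine them \cite{EW,UV}.
The forces used in nuclear physics and in effective theories are
non-local, and then the inverse problem has many solutions. Indeed,
conjugation by a unitary operator which tends to the identity when the
particles separate changes the forces but not the scattering operator
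\cite{Ek}. In an $N$-body system it creates in general $k$-body forces
for all $k\le N$ \cite{PG}. Conversely, two Hamiltonians with the same
scattering operator are intertwined by a product of wave operators
\cite{Ek,Po}. But this product is defined by the dynamics at infinite
times, and its definition gives no bound on its range. Our first
question is whether, for forces of finite range, \emph{transformations
of finite range are the only ambiguity of the inverse problem}.

The second question comes from lattice computations, which give energy
levels in a periodic box and not scattering amplitudes. For two
particles L\"uscher \cite{Lu} showed that the levels are determined by
the phase shifts. \emph{Is the spectrum of $N$ particles in a large box
determined by their on-shell data?} For $N=3$ Polejaeva and Rusetsky
\cite{PR} obtained a positive answer, up to exponentially small terms,
from the Faddeev equations. Three-particle quantization conditions were
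then derived in \cite{HS1,HPR,MD}, see the review \cite{HS2}. These
derivations are at the level of rigour of theoretical physics. Beyond
three particles there are first steps \cite{MH} and computations with
model Hamiltonians \cite{Yu}, but we know of no published answer,
cf.\ \cite{Sh}.

We answer both questions for all $N$, in non-relativistic quantum
mechanics with forces of finite range. The second answer is a
consequence of the first: a transformation of finite range can be
wrapped around a large torus.

\para{\bf Hamiltonians and gauge transformations}

Let $X\neq\{0\}$ be a Euclidean space and let $\{X_a\}$ be a finite
family of distinct subspaces which is stable under intersections and
contains $X_0=X$ and $X_1=\{0\}$. We set $X^a=X_a^\perp$ and write
$x=x_a+x^a$. The indices are ordered by $a\le b$ if $X^a\subset X^b$,
so that $X^{a\vee b}=X^a+X^b$. For $N$ particles of masses $m_i$ in
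$\R^d$, $d\ge1$, one takes $X=\{x\in\R^{dN}\mid\sum m_ix_i=0\}$ with
$|x|^2=\sum2m_i|x_i|^2$. The indices are then the partitions of
$\{1,\dots,N\}$, and $X_a$ consists of the configurations in which the
particles of each cluster of $a$ coincide.

A constant is \emph{geometric} if it depends only on the family
$\{X_a\}$ and, when a lattice is given, on this lattice. We denote by
$\cH^s$ the Sobolev spaces and by $B_\rho$ the closed ball of radius
$\rho$ centred at $0$. We set $p=-i\nabla$. Scalar products are linear
in the second variable.

Let $\sC(a)$ be the set of operators $1\otimes T$ on
$L^2(X_a)\otimes L^2(X^a)$ such that $T$ is bounded and
$T=1_{|x^a|\le\ell}\,T\,1_{|x^a|\le\ell}$ for some $\ell$. We then say
that the operator has \emph{range} $\ell$. Thus $\sC(0)=\mathbb C$. The
elements of $\sC=\sum_a\sC(a)$ are the \emph{cluster operators}. This
sum is direct (Lemma \ref{l:grad}). We write $T=\sum_aT_a$, and $T$ has
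range $\ell$ if each $T_a$ does. The operator $T^a=\sum_{b\le a}T_b$
may be viewed as acting on $L^2(X^a)$.

\begin{definition}
A \emph{Hamiltonian of range $\ell$} is an operator $H=-\Delta+V$ with
domain $\cH^2$, where $V=V^*\in\sC$ has range $\ell$ and $V_0=0$. Its
\emph{subsystems} are the operators $H^a=-\Delta_{X^a}+V^a$ on
$L^2(X^a)$, with $H^1=H$ and $H^0=0$. We say that $H$ is \emph{minimal}
if no $H^a$ with $a\ne0$ has an eigenfunction of compact support.
\end{definition}

Each $H^a$ is a Hamiltonian on $X^a$, for the family of subspaces
$X_b\cap X^a$ with $b\le a$. If all the $V_a$ are multiplication
operators then $H$ is minimal, by unique continuation.

\begin{definition}
A cluster operator $T$ is \emph{regular} if each $T_a$ leaves $\cH^2$
invariant and $[\Delta,T_a]$ is bounded. A \emph{gauge transformation}
is a regular unitary $U\in\sC$ with $U_0=1$.
\end{definition}

\para{\bf Scattering data}

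Let $\cB^a$ be the closed span of the eigenfunctions of $H^a$ and let
$H_a=-\Delta+V^a$ on $L^2(X)$. The \emph{channel space} is
$\cK=\bigoplus_{a\ne1}L^2(X_a)\otimes\cB^a$. We denote by $K$ the
operator on $\cK$ which acts as $H_a$ on the summand of index $a$. The
following result is well known for local potentials. We prove it for our
class in the Appendix.

\begin{proposition}\label{p:ac}
For every Hamiltonian the limits
$\slim_{t\to\pm\infty}e^{itH}e^{-itH_a}$ exist on
$L^2(X_a)\otimes\cB^a$. Their sum $\Omega_\pm$ is a unitary operator
from $\cK$ onto the orthogonal complement of $\cB^1$.
\end{proposition}

So $S=\Omega_+^*\Omega_-$ is unitary and commutes with $K$. We denote
by $\cK^a,K^a,S^a$ the corresponding objects for $H^a$.

To compare the scattering operators of two Hamiltonians one has to match
their bound states, whose phases are a priori arbitrary. We fix the
phases by the behaviour at large distances. Two functions on $X^a$ have
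the \emph{same tail} if, for some $\rho$, they coincide on the set where
$|x^b|>\rho$ for all $0\ne b\le a$. For particles this is the region
where all mutual distances are large. We say that minimal Hamiltonians
$H,H'$ have the \emph{same bound states in $a$} if there is a unitary
$\cB^a\to\cB'^a$ which sends each eigenfunction of $H^a$ to an
eigenfunction of $H'^a$ with the same eigenvalue and the same tail. By
Lemma \ref{l:tail} there is at most one such unitary. If it exists for
all $b<a$, then $\cK^a$ and $\cK'^a$ are canonically identified, and we
say that $S^a$ and $S'^a$ are \emph{comparable}.

\begin{definition}\label{d:data}
Two minimal Hamiltonians have the \emph{same scattering data} if, for
each $a\neq0$ such that $S^a$ and $S'^a$ are comparable, there is a
non-empty open interval $I_a\subset(0,\infty)$ with
$(S^a-S'^a)1_{I_a}(K^a)=0$.
\end{definition}

This definition assumes nothing about bound states. The two-body
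operators are always comparable. Their equality will imply that the
pairs have the same bound states, so that the three-body operators are
comparable, and so on.

\para{\bf The inverse problem}

The next theorem is our main result.

\begin{theorem}\label{t:main}
Two minimal Hamiltonians $H,H'$ of range $\ell$ have the same scattering
data if and only if $H'=UHU^*$ for some gauge transformation $U$. In
this case $U$ is unique and has range $C\ell$, where $C$ is a geometric
constant. Moreover, $H$ and $H'$ have the same bound states in every
$a$, and $S^a=S'^a$ at all energies.
\end{theorem}

No smallness or smoothness of the forces is required, and there is no
condition at the thresholds. A subsystem may have a zero energy
resonance, or infinitely many bound states as in the Efimov effect. The
intervals $I_a$ may be arbitrarily short and need not be related to each
other.

\para{\bf Systems in a periodic box}

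A lattice $\Lambda\subset X$ is \emph{admissible} if each $X_a$ is
spanned by $X_a\cap\Lambda$ and
\begin{equation}\label{e:adm}
(X_a+\Lambda)\cap(X_b+\Lambda)=X_{a\vee b}+\Lambda
\quad\text{for all }a,b.
\end{equation}
For $N$ particles the orthogonal projection of $\Z^{dN}$ on $X$ is
admissible. Indeed, $X_a+\Lambda$ is then the set where
$x_i-x_j\in\Z^d$ whenever $i,j$ are in the same cluster of $a$.

Fix an admissible $\Lambda$, a unitary character $\theta$ of $\Lambda$,
and $L>0$. Let $\cH_L$ be the Hilbert space of $u\in L^2_{\rm loc}(X)$
such that $u(x+L\gamma)=\theta(\gamma)u(x)$ for $\gamma\in\Lambda$. With
$\tau_y$ the translation by $y$, the \emph{periodization} of $T\in\sC$
is
\[
T_L=\sum_a\ \sum_{\gamma\in\Lambda/(\Lambda\cap X_a)}
\tau_{L\gamma}T_a\tau_{L\gamma}^{-1}.
\]
We set $H_L=-\Delta+V_L$ on $\cH_L$. For particles in the box
$\R^d/L\Z^d$ each value of the total momentum defines a character
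$\theta$, and $H_L$ is the energy in that sector minus the kinetic
energy of the centre of mass.

\begin{theorem}\label{t:box}
There is a geometric constant $C$ such that, if two minimal Hamiltonians
of range $\ell$ have the same scattering data, then $H_L$ and $H'_L$ are
unitarily equivalent for all $L\ge C\ell$ and all $\theta$.
\end{theorem}

There is no error term, and the statement covers all energies.

\para{\bf The quantization condition}

In Theorem \ref{t:box} the interval $I_1$ need not contain the level one
is interested in. L\"uscher's formula is more precise, since it relates
a level to the scattering matrix at the same energy. To extend it we fix
a \emph{reference Hamiltonian} $H$ which reproduces the data of the
proper subsystems of $H'$. For $N=2$ one may take $H=-\Delta$. For $N=3$
one may take any minimal model with the correct two-body data.

Let $R(z)=(H-z)^{-1}$, let $B$ be a ball centred at $0$, and let
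$\chi=1_B$. If $H$ is minimal, then for $\lambda>0$ the operator
\[
\delta(\lambda)=\frac1{2\pi i}\,
\chi\big(R(\lambda+i0)-R(\lambda-i0)\big)\chi
\]
is well defined on $L^2(B)$, see Corollary \ref{c:pos}. Let
$\cN_\lambda$ be the closure of its range. This is the space spanned by
the scattering states of energy $\lambda$, restricted to $B$. For large
$L$ we embed $L^2(B)$ in $\cH_L$ and set, if $\lambda$ is not an
eigenvalue of $H_L$,
\[
F_L(\lambda)=\chi(H_L-\lambda)^{-1}\chi-\chi R(\lambda+i0)\chi .
\]
These objects depend only on the reference Hamiltonian.

\begin{theorem}\label{t:qc}
Let $H,H'$ be minimal Hamiltonians of range $\ell$ such that $H^a$ and
$H'^a$ have the same scattering data for each $a\neq0,1$. Then $S$ and
$S'$ are comparable, and there are geometric constants $C,C'$ such that
the following holds with $B=B_{C\ell}$.

{\rm(i)} There is a unique family of bounded operators $t(\lambda)$ on
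$\cN_\lambda$, $\lambda>0$, such that for all $f,g\in L^2(B)$ and
$\varphi\in C_c(0,\infty)$ the integrand below is continuous and
\begin{equation}\label{e:t}
\ip{\Omega_-^*f}{(S^*S'-1)\varphi(K)\Omega_-^*g}
=-2\pi i\int\varphi(\lambda)
\ip{\delta(\lambda)f}{t(\lambda)\delta(\lambda)g}\,d\lambda .
\end{equation}

{\rm(ii)} If $L\ge C'\ell$ and $\lambda>0$ is not an eigenvalue of
$H_L$, then $F_L(\lambda)$ induces a compact operator on $\cN_\lambda$
and
\begin{equation}\label{e:qc}
\dim\ker(H'_L-\lambda)=\dim\ker\big(1+t(\lambda)F_L(\lambda)\big).
\end{equation}
\end{theorem}

By \eqref{e:t}, $t(\lambda)$ is the on-shell amplitude of $H'$ relative
to $H$. It is determined by $S'$ in an arbitrarily small neighbourhood
of $\lambda$. If $N=2$ and $H=-\Delta$, then $\cN_\lambda$ is spanned by
the regular partial waves and \eqref{e:qc} is the condition of
\cite{Lu}. If $N=3$, then $t$ and $F_L$ have roles analogous to those of
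$\mathcal K_{\rm df,3}$ and $F_3$ in \cite{HS1}.

\para\label{p:com}{\bf Comments and examples}

\begin{example}
Minimality cannot be omitted. Let $N=2$, let $P$ be the orthogonal
projection on a non-zero function in $C_c^\infty(X)$, and let
$H(s)=-(1-P)\Delta(1-P)+sP$. The scattering operator of $H(s)$ does not
depend on $s\in\R$. But $s$ is an eigenvalue of $H(s)_L$ for all large
$L$.
\end{example}

\begin{remark}
If an isometry of $X$ permutes the $X_a$ and commutes with $H$ and $H'$,
then it commutes with $U$, by uniqueness. So for identical particles
Theorem \ref{t:box} holds in each symmetry sector. The hypothesis,
however, concerns the scattering operators of all sectors.
\end{remark}

We do not treat forces with infinite tails or relativistic field
theories. Theorem \ref{t:qc}, unlike Theorem \ref{t:box}, is restricted
to energies above the threshold of complete break-up.

For $N=2$, Theorem \ref{t:main} is close to the fact, familiar from
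Lax--Phillips theory \cite{LP}, that a scattering matrix determines a
minimal dynamics. The difficulty for $N\ge3$ is that the forces act in
unbounded tubes. We remove it by induction in an algebra graded by the
cluster decompositions. This is the point of view of \cite{BG,ABG,DG},
from which we also take the Mourre estimate for non-local forces.

The analytic core is Theorem \ref{t:rel}: at positive energy, a source
of compact support which does not radiate produces a wave of compact
support. For local potentials, theorems of Rellich type are proved in
\cite{Is,IS2,AIIS}. The usual exponential weights do not commute with
non-local forces. We use instead the convex functions of Graf \cite{Gr}
and Yafaev \cite{Y1}, which give weights that commute with them exactly.
Graf's vector field was used as a conjugate operator in \cite{Sk} and,
for hard cores, in \cite{IS1}. With these weights we follow the methods
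of \cite{FH,FHHH}.

\section{Preliminaries on cluster operators}

\para We shall often use that $|x^{a\vee b}|\le C(|x^a|+|x^b|)$ with a
geometric constant $C$. An operator $T\in\sC$ of range $\ell$ moves
supports by at most $2\ell$. Hence it acts on $L^2_{\rm loc}$, and
$[x,T]$ is bounded. For $a\neq1$ we set
$X_a^\circ=X_a\setminus\bigcup_{b\not\le a}X_b$. These sets are not
empty and form a partition of $X\setminus\{0\}$.

\begin{lemma}\label{l:grad}
We have $\sC(a)\sC(b)\subset\sC(a\vee b)$, and taking a product
multiplies the range by at most a geometric constant. The sum
$\sum_a\sC(a)$ is direct, and $\sP_a:T\mapsto T^a$ is a $*$-morphism of
$\sC$. If $\sP_bT=0$ for all $b<a$, then $\sP_aT\in\sC(a)$.
\end{lemma}
\begin{proof}
Let $T\in\sC(a)$ and $T'\in\sC(b)$ have range $\ell$. Both act only in
the variable $x^{a\vee b}$. The function $TT'u$ is supported where
$|x^a|\le\ell$ and $|x^b|\le3\ell$, and the same holds for $(TT')^*u$
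with $a,b$ interchanged. This gives the first assertion.

Let $a\ne1$ and $y\in X_a^\circ$. Then $\tau_{sy}T_b\tau_{sy}^{-1}=T_b$
if $b\le a$. Otherwise $y^b\ne0$, and this operator tends strongly to
zero as $s\to\infty$. Thus
$\sum_{b\le a}T_b=\slim\tau_{sy}T\tau_{sy}^{-1}$ depends only on $T$ and
is multiplicative in $T$. The other assertions follow by induction on
$a$.
\end{proof}

The regular operators form a $*$-subalgebra of $\sC$ which is stable
under the $\sP_a$. If $T$ is regular, then $[\Delta,T_a]$ belongs to
$\sC(a)$ and has the same range as $T_a$. In particular the gauge
transformations form a group. If $U$ is one of them and $H$ is a
Hamiltonian, then $H'=UHU^*$ is the Hamiltonian with interaction
$V'=UVU^*+[\Delta,U]U^*$. By applying $\sP_a$ we get
\begin{equation}\label{e:cov}
H'^a=U^aH^aU^{a*}.
\end{equation}
Since $U^a$ and $U^{a*}$ preserve compactness of supports, $H'$ is
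minimal if $H$ is.

\begin{lemma}\label{l:min}
Let $H$ be minimal. If a closed subspace reduces $H$ and consists of
functions vanishing outside a fixed ball, then it is zero. The only
gauge transformation which commutes with $H$ is $1$.
\end{lemma}
\begin{proof}
The restriction of $(H+i)^{-1}$ to such a subspace is compact. So the
subspace is spanned by eigenfunctions, and it must be zero. Let $U$
commute with $H$. By \eqref{e:cov} and induction, $U^a=1$ for $a\ne1$.
Then $U-1\in\sC(1)$, and the closure of the range of $U-1$ is a subspace
of the preceding type.
\end{proof}

\para The next lemma reduces the comparison of two Hamiltonians with
equivalent subsystems to a perturbation of compact support.

\begin{lemma}\label{l:glue}
Let $H,H'$ be minimal of range $\ell$. Assume that for each $a\ne1$
there is a gauge transformation $U(a)$ of range $\ell$ on $L^2(X^a)$
such that $H'^a=U(a)H^aU(a)^*$. Then there is a gauge transformation $J$
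such that
\[
J^*H'J=H+W\quad\text{with }W=W^*\in\sC(1).
\]
Both $J$ and $W$ have range $C\ell$, with $C$ geometric.
\end{lemma}
\begin{proof}
By \eqref{e:cov} and Lemma \ref{l:min}, $\sP_bU(a)=U(b)$ for $b\le a$.
Enumerate the indices different from $1$ as $a_1,\dots,a_n$, in such a
way that $a_j<a_k$ implies $j<k$. We construct gauge transformations
$J_k$ with $\sP_{a_j}J_k=U(a_j)$ for $j\le k$, starting from $J_1=1$.

Given $J_{k-1}$, set $Y=(\sP_{a_k}J_{k-1})^*U(a_k)$ and $J_k=J_{k-1}Y$.
Then $\sP_{a_k}J_k=U(a_k)$. If $b<a_k$ then $\sP_bY=U(b)^*U(b)=1$, so
$Y-1\in\sC(a_k)$. For $j<k$ we have $a_k\not\le a_j$, hence
$\sP_{a_j}Y=1$ and $\sP_{a_j}J_k=U(a_j)$.

Take $J=J_n$. By \eqref{e:cov}, $W=J^*H'J-H$ satisfies $\sP_aW=0$ for
all $a\ne1$, so $W\in\sC(1)$. The number of products used is bounded by
a geometric constant.
\end{proof}

\para We now show that a bound state is determined by its tail.

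\begin{lemma}\label{l:tail}
An eigenfunction of a minimal Hamiltonian does not have the same tail as
the zero function.
\end{lemma}
\begin{proof}
Let $Z_a(\rho)=\{x\mid|x^b|>\rho\text{ for all }b\not\le a\}$. Suppose
that $Hu=\lambda u$ and that $u=0$ on some $Z_0(\rho)$. We prove by
induction on $a$ that $u=0$ on $Z_a(\rho)$ for some $\rho$. This
suffices because $Z_1(\rho)=X$.

Let $\rho\ge\ell$ be such that $u=0$ on $Z_c(\rho)$ for all $c<a$. For
$x\in Z_a(\rho)$ let $c$ be the join of the indices $b$ with
$|x^b|\le\rho$. Then $c\le a$, $x\in Z_c(\rho)$, and
$|x^c|\le\rho_1:=C\rho$, where we may take $C\ge5$. If $|x^a|>\rho_1$
then $c<a$. So $u=0$ on the part of $Z_a(\rho)$ where $|x^a|>\rho_1$. If
$a=1$, then $u$ has compact support and $u=0$.

Let $a\ne1$, and let $O$ be the set of $y\in X_a$ such that
$|y^b|>\rho+2\rho_1$ for all $b\not\le a$. The cylinder
$O\times\{|x^a|<2\rho_1\}$ is contained in $Z_a(\rho)$, and on it
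$Hu=H_au$. Hence $v(y)=1_{|x^a|\le\rho_1}u(y+\cdot)$ defines an element
of $L^2(O;\cH^2(X^a))$ with $\Delta_yv=(H^a-\lambda)v$. Take
$w\in L^2(X^a)$ vanishing for $|x^a|\le\rho_1$ and set
\[
\phi(y,t)=\ip{w}{\cos\big(t\sqrt{H^a-\lambda}\,\big)v(y)}.
\]
The cosine is a bounded operator because $H^a$ is bounded from below.
The function $\phi$ is harmonic on $O\times\R$, even in $t$, and zero at
$t=0$. Hence $\phi=0$.

A Laplace transformation in $t$ shows that $(H^a+k)^{-1}v(y)$ vanishes
for $|x^a|>\rho_1$, for almost all $y$ and all large $k$. The closed
span of these vectors reduces $H^a$ and contains $v(y)$. By Lemma
\ref{l:min}, $v=0$. Thus $u=0$ on $Z_a(\rho+3\rho_1)$.
\end{proof}

\section{Convex functions and the Mourre estimate}

\para Let $H$ have range $\ell$. A smooth real function $F$ on $X$ is
called \emph{flat} if $F(x)=F(x_a)$ whenever $|x^a|\le2\ell$, for every
$a$. In the tube $|x^a|<2\ell$, both $F$ and its gradient flow involve
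only $x_a$, while $V_a$ acts only on $x^a$. Hence \emph{$V$ commutes
with functions of $F$ and with $\nabla F\cdot p+p\cdot\nabla F$}. For
any smooth $F$, with Hessian $F''$, we have
\begin{equation}\label{e:comm}
i[-\Delta,\nabla F\cdot p+p\cdot\nabla F]=4p\cdot F''p-\Delta^2F.
\end{equation}
The next two lemmas are due to Graf \cite{Gr} and Yafaev \cite{Y1}, see
also \cite{De,HuS}. We include proofs of the forms that we need.

\begin{lemma}\label{l:graf}
For each $\rho>0$ there is a smooth convex function $G>0$ such that:
{\rm(i)} $G(x)=G(x_a)$ if $|x^a|\le2\rho$, so in particular $G$ is
constant on $B_{2\rho}$;
{\rm(ii)} $G-|x|^2/2$ and all its derivatives are bounded;
{\rm(iii)} $\nabla G\cdot G''\nabla G\ge|x|^2-C\jx$.
\end{lemma}
\begin{proof}
By scaling we may take $2\rho=1$. Let $\nu_a=\nu^{\dim X^a}$ with $\nu$
large, and let
\[
2G_0(x)=\max_a(|x_a|^2+\nu_a)=|x|^2+\max_a(\nu_a-|x^a|^2).
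\]
Where the maximum is attained at $a$, we have $|x^a|^2\le\nu_a$. If also
$|x^b|\le2$ for some $b\not\le a$, then $c=a\vee b$ satisfies
$\nu_c-|x^c|^2\ge\nu\nu_a-C(\nu_a+4)>\nu_a$, which is absurd. So for
$|x^b|\le2$ only the indices $a\ge b$ matter, and $G_0(x)=G_0(x_b)$.

Let $G=G_0*\eta$, where $\eta\ge0$ is smooth, even, supported in $B_1$
and of integral one. Then (i) and (ii) hold. Let $q_a$ be the
convolution with $\eta$ of the characteristic function of the set where
the maximum is attained at $a$. Then $\sum q_a=1$. Since $G_0$ is
convex, its distributional Hessian dominates its pointwise Hessian, so
$G''\ge\sum q_a\pi_a$, where $\pi_ax=x_a$. On the support of $q_a$ we
have $|\pi_a\nabla G|\ge|x|-C$. This gives (iii).
\end{proof}

A real function $f\in C^\infty(X\setminus\{0\})$, positively homogeneous
of degree one, is called \emph{adapted} if for each $b\ne1$ we have
$f(x)=f(x_b)$ in a conical neighbourhood of $X_b\setminus\{0\}$.

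\begin{lemma}\label{l:yaf}
Let $e\ne1$ and let $Q\subset X_e^\circ$ be compact. There are adapted
functions $f_a$, $a\ne1$, such that:
{\rm(i)} $g=\sum f_a$ is convex and $|x|\le g\le2|x|$;
{\rm(ii)} $f_a=0$ in a conical neighbourhood of $X_b\setminus\{0\}$ if
$b\not\le a$;
{\rm(iii)} $f_e=g=c|x_e|$, with $c>0$, in a conical neighbourhood of
$Q$.

Moreover, for each adapted $f$ there is a convex adapted $\tilde g$ with
$\pm f''\le\tilde g''$.
\end{lemma}
\begin{proof}
Let $n_a=\dim X_a$ and let $\varepsilon>0$ be small. Let $s_a$, $a\ne1$,
be independent random variables with smooth densities supported in
$[1+\varepsilon^{n_a},1+2\varepsilon^{n_a}]$. Set
$m(x)=\max_as_a|x_a|$, and let $f_a(x)$ be the expectation of $m(x)$ on
the event that the maximum is attained at $a$. Then $g$ is the
expectation of $m$, so (i) holds. Near a point $x\ne0$ only indices with
$x_a\neq0$ can give the maximum. By taking the corresponding $s_a|x_a|$
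as integration variables we see that $f_a$ is smooth.

Let $|x|=1$ and let the maximum be attained at $a$. Then
$s_a|x_a|\ge1$, hence $|x^a|^2\le4\varepsilon^{n_a}$. Suppose that
$|x^b|^2\le\varepsilon^{n_0}$ for some $b\not\le a$. Then $c=a\vee b$
satisfies $|x^c|^2\le C\varepsilon^{n_a}<1$. So $c\ne1$ and
\[
s_c|x_c|\ge(1+\varepsilon^{n_a-1})(1-C\varepsilon^{n_a})
>1+2\varepsilon^{n_a},
\]
which is absurd. Thus in the cone $|x^b|^2\le\varepsilon^{n_0}|x|^2$
only the indices $a\ge b$ matter. This shows that the $f_a$ are adapted
and proves (ii). Near $Q$ the indices $a\not\le e$ are excluded too,
because there $|x^a|^2>4\varepsilon|x|^2$ for small $\varepsilon$. This
proves (iii).

Finally, near a point of $X_e^\circ$ the Hessian of an adapted $f$
annihilates $X^e$ and $x_e$. So it is dominated there by a multiple of
the Hessian of $|x_e|$, that is, of $g''$ for a suitable $g$. We cover
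the unit sphere by finitely many such neighbourhoods and add the
corresponding multiples.
\end{proof}

\para Let $\tau(H)=\bigcup_{a\ne1}\ev(H^a)$ be the set of thresholds,
where $\ev$ denotes the set of eigenvalues, and let
$\varkappa(H)=\tau(H)\cup\ev(H)$. Let $D=x\cdot p+p\cdot x$. We use two
known results.

\medskip
(M) Assume that each $V_a$ is compact $\cH^2(X^a)\to L^2(X^a)$ and that
$[D,V_a]$ is compact $\cH^2(X^a)\to\cH^{-2}(X^a)$. Then $\tau(H)$ and
$\varkappa(H)$ are closed and countable. For each $\mu\notin\tau(H)$
there are an open interval $I\ni\mu$, a number $c>0$ and a compact
operator $\mathsf K$ such that
$1_I(H)\,i[H,D]\,1_I(H)\ge c1_I(H)-\mathsf K$.
See \cite[\S9.4]{ABG}, or \cite[Theorem 1.14 and Example 1.15]{DG}
applied with interactions only in the sector of the largest space.

\medskip
(J) Let $A$ be self-adjoint. Assume that $e^{itA}$ leaves the domain of
$H$ invariant, and that $t\mapsto e^{-itA}He^{itA}$ is of class
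$C^\infty$ with values in the bounded operators from this domain to
$L^2$. If $1_I(H)\,i[H,A]\,1_I(H)\ge c1_I(H)$ with $c>0$ and $I$ open,
then for $s>k+1/2$ the limits
$\langle A\rangle^{-s}R(\lambda\pm i0)\langle A\rangle^{-s}$ exist in
norm, locally uniformly, and are of class $C^k$ on $I$ \cite{JMP}.

\begin{proposition}\label{p:mourre}
Let $H$ have range $\ell\le\rho$, let $G$ be as in Lemma \ref{l:graf},
and let $A=\nabla G\cdot p+p\cdot\nabla G$. Then $i[H,A]$ is bounded
from below. For each $\mu\notin\tau(H)$ there are $c,C>0$ and a compact
operator $\mathsf K$ such that, as forms on $\cH^2$,
\begin{equation}\label{e:mourre}
i[H,A]\ge c-C(H-\mu)^2-\mathsf K.
\end{equation}
The operators $\jx^{-1}R(\lambda\pm i0)\jx^{-1}$ exist and are norm
continuous on $\R\setminus\varkappa(H)$. If $h\in L^2(B_\rho)$, then
$\ip{h}{R(\lambda\pm i0)h}$ is of class $C^\infty$ on this set.
\end{proposition}
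\begin{proof}
Since $G$ is flat, $i[H,A]=4p\cdot G''p-\Delta^2G$, which is bounded
from below. The hypotheses of (M) hold because $V_a$ is bounded and
localized in a ball of $X^a$ on both sides. The form $i[H,D]$ is bounded
on $\cH^1$, so (M) gives \eqref{e:mourre} with $D$ in place of $A$. By
Lemma \ref{l:graf}(ii), $A-D$ is bounded from $\cH^1$ to $L^2$. Hence
\[
|\ip{u}{i[H,A-D]u}|\le C\|(H-\mu)u\|\,\|u\|_{\cH^1}
\le\varepsilon\|u\|^2+C_\varepsilon\|(H-\mu)u\|^2,
\]
and \eqref{e:mourre} follows. If $\mu\notin\varkappa(H)$, it gives a
strict estimate on a small interval around $\mu$.

The group $e^{itA}$ is induced by the flow of $2\nabla G$, a vector
field whose derivatives are bounded, and it commutes with $V$. So (J)
applies. The operator $A(H+i)^{-1}\jx^{-1}$ is bounded, hence the
resolvent equation allows us to replace $\langle A\rangle^{-1}$ by
$\jx^{-1}$. The last assertion holds because $Ah=0$.
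\end{proof}

\section{A uniqueness theorem of Rellich type}

\begin{theorem}\label{t:rel}
There is a geometric constant $C_1\ge2$ with the following property. Let
$H$ be a Hamiltonian of range $\ell\le\rho$, let $\lambda$ be larger
than every threshold, and let $h\in L^2(B_\rho)$.

{\rm(i)} If $u\in\cH^2$ and $(H-\lambda)u=h$, then $u=0$ outside
$B_{C_1\rho}$.

{\rm(ii)} If $\lambda\notin\ev(H)$ and $\im\ip{h}{R(\lambda+i0)h}=0$,
then such a $u$ exists.
\end{theorem}

\begin{proof}
We begin with (ii). Near $\lambda$ the spectral measure of $h$ has the
density $\pi^{-1}\im\ip{h}{R(\mu+i0)h}$. This function of $\mu$ is
smooth, non-negative, and zero at $\lambda$. So it is
$O((\mu-\lambda)^2)$, and $h$ belongs to the range of $H-\lambda$.

We prove (i) in three steps. If $F$ is flat we set
$B_F=\nabla F\cdot p+p\cdot\nabla F$ and
\[
P_F=e^F(H-\lambda)e^{-F}=H-\lambda-|\nabla F|^2+iB_F.
\]
We write $\langle T\rangle_v=\ip{v}{Tv}$.

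\emph{Step 1: a virial inequality.} Take $G$ and $A$ as in Proposition
\ref{p:mourre}. Set $r=\sqrt{2G}$ and $\partial=\nabla G\cdot\nabla$.
For $\alpha\ge0$, $\gamma>0$ and $0<s\le1$ let
\[
F=f(r),\qquad f(r)=\alpha r+\gamma r/(1+sr).
\]
Then $\alpha\le f'\le\alpha+\gamma$ and $rf''\ge-\gamma$. The functions
$r^kf^{(k+1)}$ are bounded uniformly in $s$. We have
$\nabla F=w\nabla G$ with $w=f'(r)/r$, hence $B_F=wA-i\partial w$. Since
$i[\phi,A]=-2\partial\phi$ for a function $\phi$, every $v\in\cH^2$ of
compact support satisfies
\begin{equation}\label{e:vir}
-2\im\ip{P_Fv}{Av}=\langle i[H,A]\rangle_v+2\|\sqrt w\,Av\|^2
+2\big\langle\partial|\nabla F|^2-\partial^2w\big\rangle_v .
\end{equation}
Let $\nu=|\nabla r|^2=1+O(1/r)$. Then $\partial r=r\nu$ and
$\partial\nu=2r^{-2}\nabla G\cdot G''\nabla G-2\nu^2$. So $\partial\nu$
is bounded, and $\partial\nu\ge-C/r$ by Lemma \ref{l:graf}(iii). It
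follows that $w$, $\partial w$ and $\partial^2w$ are $O(1/r)$, and that
\[
\partial|\nabla F|^2=2f'\,rf''\,\nu^2+f'^2\,\partial\nu
\ge-2\gamma(\alpha+\gamma)-C/r .
\]
The left hand side is bounded. All these estimates are uniform in $s$.

Assume that $e^{\alpha r}u\in L^2$, and set $u_s=e^Fu$. Since $V$
commutes with $e^F$ we have $e^F\Delta u\in L^2$, so $u_s\in\cH^2$, and
$P_Fu_s=e^Fh$. Apply \eqref{e:vir} to $v=\chi_nu_s$, where
$\chi_n=\zeta(r/n)$ and $\zeta\in C_c^\infty(\R)$ is equal to $1$ near
$0$. We have $\ip{e^Fh}{Av}=0$, because $G$ is constant near the support
of $h$. The operator $[P_F,\chi_n]$ is of first order, with coefficients
$O(1/n)$ supported where $r$ is of order $n$. There the coefficients of
$A$ are $O(n)$. So the left hand side of \eqref{e:vir} tends to zero as
$n\to\infty$. By Fatou's lemma, $v_s=u_s/\|u_s\|$ satisfies
\begin{equation}\label{e:vir2}
\langle i[H,A]\rangle_{v_s}+2\|\sqrt w\,Av_s\|^2
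\le4\gamma(\alpha+\gamma)+C\langle r^{-1}\rangle_{v_s}.
\end{equation}

\emph{Step 2: $e^{\alpha r}u\in L^2$ for all $\alpha$.} Suppose that the
supremum $\alpha_0$ of these $\alpha$ is finite. Then
$\mu=\lambda+\alpha_0^2$ is not a threshold, and we fix the constants in
\eqref{e:mourre}. Take $\gamma$ small and
$\alpha=\max(0,\alpha_0-\gamma/2)$. Step 1 applies. Since
$\alpha+\gamma>\alpha_0$ we have $\|u_s\|\to\infty$ as $s\to0$, so
$v_s\to0$ in $\cH^1_{\rm loc}$.

By \eqref{e:vir2}, $\|\sqrt w\,Av_s\|$ is bounded. As $w$ and
$\partial w$ are $O(1/r)$, we get $B_Fv_s\to0$ in $L^2$. From the
equation $P_Fv_s=e^Fh/\|u_s\|$ we then obtain
\[
\limsup_{s\to0}\|(H-\mu)v_s\|\le\eta:=(\alpha+\gamma)^2-\alpha^2 .
\]
Since $v_s\to0$ weakly, \eqref{e:mourre} and \eqref{e:vir2} give
$c-C\eta^2\le4\gamma(\alpha+\gamma)$. This is false for small $\gamma$.

\emph{Step 3: a Carleman estimate.} Fix once and for all a function $g$
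as in Lemma \ref{l:yaf}. There is a geometric constant $C_0\ge3$ such
that $g(x)=g(x_a)$ if $|x^a|\le2\rho$ and $|x|\ge C_0\rho$. Set
$\sigma=2C_0\rho$. A smooth function of $g$ which is constant for
$g\le\sigma$ is then flat. Choose two such functions, $\Psi(g)$ and
$\xi(g)$, with
\[
\Psi(t)=t+\sigma^2/t\ \text{ for }t\ge2\sigma,\qquad
\xi(t)=0\ \text{ for }t\le2\sigma,\qquad
\xi(t)=1\ \text{ for }t\ge3\sigma.
\]
Let now $F=\alpha\Psi(g)$ and $v=e^F\xi(g)u$. By Step 2, $v\in\cH^2$.
Since $\xi(g)h=0$, we have $P_Fv=e^F[-\Delta,\xi(g)]u$, hence
$\|P_Fv\|\le Ce^{\alpha\Psi(3\sigma)}$ with $C$ independent of $\alpha$.
On the other hand, by \eqref{e:comm},
\[
\|P_Fv\|^2\ge\big\langle i[H-|\nabla F|^2,B_F]\big\rangle_v
=\big\langle4p\cdot F''p+4\nabla F\cdot F''\nabla F
-\Delta^2F\big\rangle_v .
\]
On the support of $v$ we have $\Psi'\ge3/4$, $\Psi''=2\sigma^2g^{-3}$
and $|\nabla g|\ge1$. By convexity of $g$,
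$F''\ge\alpha\Psi''\,\nabla g\otimes\nabla g\ge0$ there. By homogeneity,
$|\Delta^2F|\le C\alpha g^{-3}$. Thus
\[
(c\alpha^3-C\alpha)\,\|g^{-3/2}v\|^2\le Ce^{2\alpha\Psi(3\sigma)}
\]
with $c>0$. Letting $\alpha\to\infty$ we get $u=0$ where $g>3\sigma$. So
we may take $C_1=6C_0$.
\end{proof}

\begin{corollary}\label{c:pos}
If $H$ is minimal then $\varkappa(H)\subset(-\infty,0]$.
\end{corollary}
\begin{proof}
By induction over the subsystems, $\tau(H)\subset(-\infty,0]$. By
Theorem \ref{t:rel}(i) with $h=0$, an eigenfunction with a positive
eigenvalue would have compact support.
\end{proof}

By duality we obtain an approximation property of Runge type.

\begin{corollary}\label{c:runge}
Let $H$ be minimal of range $\ell\le\rho$, let $B=B_\rho$, and let
$\lambda>0$. If $v\in\cH^2_{\rm loc}(X)$ satisfies $(H-\lambda)v=0$ in
$B_{C_1\rho}$, then $\chi v\in\cN_\lambda$.
\end{corollary}
\begin{proof}
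Let $h\in L^2(B)$ be orthogonal to $\cN_\lambda$. Then
$\ip{h}{\delta(\lambda)h}=0$. So $h=(H-\lambda)u$ with $u\in\cH^2$
supported in $B_{C_1\rho}$, and $\ip{h}{v}=\ip{u}{(H-\lambda)v}=0$.
\end{proof}

\section{The inverse problem}

\para We first check that gauge transformations do not change the data.
If $u\in L^2(X_a)\otimes\cB^a$ and $b\not\le a$, then for each $\rho$
\begin{equation}\label{e:esc}
1_{|x^b|\le\rho}\,e^{-itH_a}u\to0\quad\text{as }t\to\pm\infty .
\end{equation}
Indeed, $x^a$ stays bounded up to an arbitrarily small error, $x_a$
moves freely, and $\xi^b\ne0$ for almost all $\xi\in X_a$.

\begin{lemma}\label{l:easy}
Let $H$ be minimal and let $H'=UHU^*$, where $U$ is a gauge
transformation. Then $H$ and $H'$ have the same bound states in every
$a$, and $S^a=S'^a$.
\end{lemma}
\begin{proof}
By \eqref{e:cov}, $U^a$ sends the eigenfunctions of $H^a$ to those of
$H'^a$. It preserves tails because $U^a-1=\sum_{0\ne b\le a}U_b$. So it
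gives the canonical identification of $\cB^a$ with $\cB'^a$. For
$u\in L^2(X_a)\otimes\cB^a$ we have $(U-U^a)e^{-itH_a}u\to0$ by
\eqref{e:esc}, hence $U\Omega_\pm u=\Omega'_\pm U^au$. Thus $S=S'$. The
same argument applies to each subsystem.
\end{proof}

\para\label{p:stat} Let $H$ and $H'=H+W$ be minimal Hamiltonians of
range $\rho$, with $W\in\sC(1)$. Let $B=B_\rho$, so that $W=\chi W\chi$.
The two Hamiltonians have the same proper subsystems. Hence
\[
\slim_{t\to\pm\infty}e^{itH'}e^{-itH}=\Omega'_\pm\Omega_\pm^*
\quad\text{on }(\cB^1)^\perp,
\]
and the scattering operator of the pair $(H',H)$ is
$\Sigma=\Omega_+S'\Omega_-^*=\Omega_-S^*S'\Omega_-^*$. Set
\[
T(z)=W-WR'(z)W,\qquad\text{so that}\qquad R'(z)=R(z)-R(z)T(z)R(z).
\]
By Proposition \ref{p:mourre} and Corollary \ref{c:pos}, $\chi R(z)\chi$
and $\chi R'(z)\chi$ have norm continuous boundary values on
$(0,\infty)$. Under this condition the stationary representation of the
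scattering operator holds \cite[Chapter 5]{Y2}: for $f,g\in L^2(B)$ and
$\varphi\in C_c(0,\infty)$,
\[
\ip{f}{(\Sigma-1)\varphi(H)g}=-2\pi i\int\varphi(\lambda)
\ip{\delta(\lambda)f}{T(\lambda+i0)\delta(\lambda)g}\,d\lambda .
\]
Let $\Pi_\lambda$ be the orthogonal projection on $\cN_\lambda$. We see
that \eqref{e:t} holds with
\begin{equation}\label{e:tT}
t(\lambda)=\Pi_\lambda T(\lambda+i0)|_{\cN_\lambda}.
\end{equation}
Continuity of the integrand and density of the range of
$\delta(\lambda)$ in $\cN_\lambda$ show that \eqref{e:t} determines
$t(\lambda)$ for every $\lambda>0$.

\begin{proposition}\label{p:top}
In this situation assume that $(S-S')1_I(K)=0$ for a non-empty open
interval $I\subset(0,\infty)$. Then $H'=UHU^*$ for a gauge
transformation $U$ such that $U-1\in\sC(1)$ has range $C_1\rho$.
\end{proposition}
\begin{proof}
By \eqref{e:t}, $t(\lambda)=0$ for $\lambda\in I$. Let $\cE$ be the
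space of $L^2$ functions which vanish on $B_{C_1\rho}$, and let
$f,g\in\cE$ have compact support. By Corollary \ref{c:runge},
$\chi R(\lambda-i0)f$ and $\chi R(\lambda+i0)g$ belong to $\cN_\lambda$.
So the holomorphic function
\[
\ip{f}{(R(z)-R'(z))g}=\ip{\chi R(\bar z)f}{T(z)\chi R(z)g},
\qquad\im z>0,
\]
extends continuously to $I$ with boundary value zero. Therefore it
vanishes identically. By taking adjoints and by density we get
\[
\ip{f}{\varphi(H)g}=\ip{f}{\varphi(H')g}
\]
for all $f,g\in\cE$ and all bounded Borel functions $\varphi$.

The vectors $\varphi(H)f$ with $f\in\cE$ span a dense subspace of
$L^2(X)$. Indeed, their orthogonal complement reduces $H$ and is
contained in $L^2(B_{C_1\rho})$, so Lemma \ref{l:min} applies. The same
is true for $H'$. Hence the formula $U\varphi(H)f=\varphi(H')f$ defines
a unitary operator with $UHU^*=H'$. It is the identity on $\cE$, so it
leaves $\cE^\perp=L^2(B_{C_1\rho})$ invariant, and $U-1$ belongs to
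$\sC(1)$ with range $C_1\rho$. Finally, $U$ preserves the common domain
$\cH^2$ of $H$ and $H'$, and $[-\Delta,U]=UV-V'U$ is bounded.
\end{proof}

\para{\bf Proof of Theorem \ref{t:main}.} The ``if'' part and the last
assertion are Lemma \ref{l:easy}. Uniqueness follows from Lemma
\ref{l:min}.

Assume that $H$ and $H'$ have the same scattering data. We argue by
induction on the number of indices. The case $X=\{0\}$, which occurs for
the subsystem $a=0$, is trivial. For each $a\ne1$ the induction
hypothesis gives a gauge transformation of range $C\ell$ which
transforms $H^a$ into $H'^a$. By Lemma \ref{l:easy}, $S$ and $S'$ are
comparable. So they agree on the interval $I_1$ of Definition
\ref{d:data}.

By Lemma \ref{l:glue}, $H''=J^*H'J$ is of the form $H+W$ with
$W\in\sC(1)$, and $H''$ is minimal. By Lemma \ref{l:easy}, $S''=S'$. For
$a\ne1$ the composition of the identifications
$\cB^a\to\cB'^a\to\cB''^a=\cB^a$ preserves eigenvalues and tails. So it
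is the identity, by Lemma \ref{l:tail}. Thus $S$ and $S''$, as operators
on $\cK$, agree on $I_1$. Proposition \ref{p:top} gives
$H''=\tilde UH\tilde U^*$, and we take $U=J\tilde U$. At each step the
range is multiplied by a geometric constant. \qed

\section{The periodic case}

\para We show that periodization respects the algebraic structure. This
is where condition \eqref{e:adm} is needed.

\begin{lemma}\label{l:per}
There is a geometric constant $C$ such that, if $T,T'\in\sC$ have range
$\ell$ and $L\ge C\ell$, then $T_L$ is bounded on $\cH_L$ and
\[
(T^*)_L=(T_L)^*,\qquad(TT')_L=T_LT'_L .
\]
If $T$ is regular, then $T_L$ preserves $\cH_L\cap\cH^2_{\rm loc}$ and
$[\Delta,T_L]=[\Delta,T]_L$.
\end{lemma}
\begin{proof}
We may assume that $T\in\sC(a)$ and $T'\in\sC(b)$. Let $\mathcal L_a$ be
the set of planes $X_a+L\gamma$ with $\gamma\in\Lambda$. Then
$T_L=\sum_{P\in\mathcal L_a}T_P$, where $T_P$ is the translate of $T$
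which lives in the tube of radius $\ell$ around $P$.

The space $X_a+X_b$ is spanned by lattice vectors, so the projection of
$\Lambda$ on its orthogonal complement is discrete. Hence two planes
$P\in\mathcal L_a$ and $Q\in\mathcal L_b$ either meet or are at distance
at least $cL$, with $c>0$ geometric. Take $cL>2\ell$. With $a=b$ we see
that the tubes around the planes of $\mathcal L_a$ are disjoint. So for
$u,v\in\cH_L$
\[
\ip{u}{T_Lv}=\int_{X_a/(L\Lambda\cap X_a)}
\ip{u(y+\cdot)}{Tv(y+\cdot)}_{L^2(|x^a|\le\ell)}\,dy .
\]
This proves the boundedness and the formula for the adjoint.

If $P$ and $Q$ do not meet, then $T_PT'_Q=0$. If they meet, then by
\eqref{e:adm} they contain a common point of $L\Lambda$. So
$P\cap Q\in\mathcal L_{a\vee b}$ and $T_PT'_Q=(TT')_{P\cap Q}$. The map
$(P,Q)\mapsto P\cap Q$ is a bijection from the pairs which meet onto
$\mathcal L_{a\vee b}$. This gives the product formula. The last
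assertion holds because the sums are locally finite and $\Delta$ is
local.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:box}.} Let $U$ be given by Theorem
\ref{t:main}. If $L/\ell$ is larger than a geometric constant, then
$U_L$ is unitary by Lemma \ref{l:per}, and $U_L$ and $U_L^*$ preserve
the domain of $\Delta$ in $\cH_L$. By periodizing the identity
$[-\Delta,U]=UV-V'U$ we get $H'_LU_L=U_LH_L$. \qed

\para{\bf Proof of Theorem \ref{t:qc}.} By Theorem \ref{t:main} the
operators $S,S'$ are comparable and Lemma \ref{l:glue} applies. Let us
replace $H'$ by $J^*H'J$. As in the last two proofs, this changes
neither $S'$ nor the unitary equivalence class of $H'_L$ for
$L\ge C'\ell$. So we are in the situation of \S\ref{p:stat} with
$\rho=C\ell$, and (i) has been proved there.

Let $f\in L^2(B)$ and let $f_L$ be its extension to an element of
$\cH_L$. If $C'$ is large enough, the only tubes of $V_L$ which meet
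$B_{C_1\rho}$ are those around planes through the origin, and $f_L=f$ on
this ball. So the functions
\[
v_\pm=(H_L-\lambda)^{-1}f_L-R(\lambda\pm i0)f
\]
satisfy $(H-\lambda)v_\pm=0$ in $B_{C_1\rho}$. By Corollary
\ref{c:runge}, the ranges of $F=F_L(\lambda)$ and of $F^*$ are contained
in $\cN_\lambda$. In other words $F=\Pi_\lambda F\Pi_\lambda$. This
operator is compact, since it maps into restrictions to $B$ of
$\cH^2_{\rm loc}$ functions.

Set $\Gamma=\chi R(\lambda+i0)\chi$,
$\Gamma'=\chi R'(\lambda+i0)\chi$ and $T=T(\lambda+i0)$. The map
$u\mapsto Wu$ is a bijection from $\ker(H_L+W-\lambda)$ onto the kernel
of $1+W(\Gamma+F)$ in $L^2(B)$. By the resolvent equation, $1+W\Gamma$
has the inverse $1-W\Gamma'$, and $(1+W\Gamma)T=W$. Hence
\[
1+W(\Gamma+F)=(1+W\Gamma)(1+TF).
\]
Since $TF=TF\Pi_\lambda$, the kernels of $1+TF$ and $1+\Pi_\lambda TF$
have the same dimension. The second one is contained in $\cN_\lambda$,
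where $\Pi_\lambda TF=t(\lambda)F$ by \eqref{e:tT}. This proves
\eqref{e:qc}. \qed

\appendix
\section{Appendix}

We prove Proposition \ref{p:ac} by the method of Yafaev \cite{Y1}, see
also \cite{HuS}. Only Section 3 and the elementary relation
\eqref{e:esc} are used. It suffices to consider $t\to+\infty$.

\para\label{p:sm} Let $I$ be a compact interval disjoint from
$\varkappa(H)$. For $a\neq1$ the operator $H_a$ is a Hamiltonian without
eigenvalues. Its subsystem of index $b$ is $H^b$ if $b\le a$. Otherwise
this subsystem commutes with the translations along a line and has no
eigenvalues. So $\varkappa(H_a)\subset\varkappa(H)$.

Let $\tilde H$ be $H$ or one of the $H_a$. An operator $Z$ is called
\emph{smooth} if
$\int\|Ze^{-it\tilde H}u\|^2dt\le C\|u\|^2$ for all $u$ in the range of
$1_I(\tilde H)$. By Proposition \ref{p:mourre}, $\jx^{-1}$ and
$\jx^{-1}p$ are smooth. We set $\|u\|_*=\|\jx^{-1}u\|+\|\jx^{-1}pu\|$.

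We modify each adapted function $f$ in the unit ball so as to make it
smooth, and we set $M_f=\nabla f\cdot p+p\cdot\nabla f$. Far from the
origin, $f$ does not depend on $x^b$ in the tube where $V_b$ acts. So
$[V_b,f]$ and $[V_b,M_f]$ are localized in a ball on both sides. Since
$\Delta^2f=O(\jx^{-3})$, \eqref{e:comm} gives
\begin{equation}\label{e:app}
\big|\ip{v}{i[\tilde H,M_f]u}-4\ip{pv}{1_{|x|>1}f''pu}\big|
\le C\|v\|_*\|u\|_* .
\end{equation}
Let $\tilde g$ be convex and adapted. The expectation of $M_{\tilde g}$
in the state $e^{-it\tilde H}u$ is bounded by $C\|u\|^2$. By integrating
its derivative we see that $Z=1_{|x|>1}(\tilde g'')^{1/2}p$ is smooth.

Take the $f_a$ of Lemma \ref{l:yaf} and write $M_a=M_{f_a}$. By property
(ii) of that lemma, $(H-H_a)M_a$ is localized in a ball. Let
$(H_{(1)},H_{(2)})$ be one of the pairs $(H,H_a)$, $(H_a,H)$, $(H,H)$,
and let $E=H_{(2)}M_a-M_aH_{(1)}$. By \eqref{e:app} and the last
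assertion of Lemma \ref{l:yaf}, for a suitable $\tilde g$,
\[
|\ip{v}{Eu}|\le C\,(\|v\|_*+\|Zv\|)(\|u\|_*+\|Zu\|).
\]
By the Cauchy--Schwarz inequality in $t$, the vector
$1_I(H_{(2)})e^{itH_{(2)}}M_ae^{-itH_{(1)}}u$ has a limit if
$u=1_I(H_{(1)})u$.

The projection on the left may be omitted. Indeed, $f_a''=O(\jx^{-1})$,
so $(H_{(2)}-z)^{-1}E(H_{(1)}-z)^{-1}$ is compact for $z\notin\R$. Hence
\[
\big(\varphi(H_{(2)})M_a-M_a\varphi(H_{(1)})\big)(H_{(1)}+i)^{-1}
\]
is compact for all $\varphi\in C_0(\R)$, and $e^{-itH_{(1)}}u\to0$
weakly. Thus
\begin{equation}\label{e:lim}
\lim_{t\to\infty}e^{itH_{(2)}}M_ae^{-itH_{(1)}}u
\quad\text{exists if }u=1_I(H_{(1)})u .
\end{equation}

\para{\bf Existence.} Let $u=\psi\otimes\phi$, where
$H^a\phi=\mu\phi$ and $\hat\psi\in C_c^\infty(X_a^\circ)$. Assume that
$\mu+|\xi|^2\in I$ on the support $Q$ of $\hat\psi$. Since
$\varkappa(H)$ is closed and countable, such vectors, with varying $I$,
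span a dense subspace of $L^2(X_a)\otimes\cB^a$.

Choose $f_a$ equal to $c|x_a|$ in a conical neighbourhood of $Q$. In the
state $e^{-itH_a}u$ the variable $x^a$ stays bounded and $x_a/t$ is
asymptotic to $2p_a$. Hence $(M_a-2c|p_a|)e^{-itH_a}u\to0$. By
\eqref{e:lim}, $e^{itH}e^{-itH_a}|p_a|u$ converges, and the vectors
$|p_a|u$ form the same set as the vectors $u$.

So the wave operators exist. They are isometric, and their ranges are
orthogonal to $\cB^1$. If $a\ne b$, we may assume that $b\not\le a$.
Then \eqref{e:esc} shows that the ranges for $a$ and $b$ are orthogonal.

\para{\bf Completeness.} Take $I$ so small that
$1_I(H)\,i[H,A]\,1_I(H)\ge c1_I(H)$ with $c>0$. Let $\cH_I$ be the range
of $1_I(H)$, and let $g=\sum f_a$. By \eqref{e:lim}, the operator
$M^+=\slim e^{itH}M_ge^{-itH}$ exists on $\cH_I$. It commutes with
$e^{itH}$, so it is a bounded self-adjoint operator in $\cH_I$.

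Let $u=\varphi(H)u_0$ with $u_0\in C_c^\infty(X)$ and
$\varphi\in C_c^\infty(I)$, and let $u_t=e^{-itH}u$. These vectors $u$
span a dense subspace of $\cH_I$, and $\jx u_t\in\cH^2$ because $[H,x]$
is bounded from $\cH^1$ to $L^2$. Since $i[H,G]=A$, we have
$\frac{d^2}{dt^2}\ip{u_t}{Gu_t}\ge c\|u\|^2$. Hence
$\liminf t^{-2}\|gu_t\|^2\ge c\|u\|^2$. On the other hand,
\[
e^{itH}gu_t=gu+\int_0^te^{isH}\big(M_g+i[V,g]\big)u_s\,ds
\]
and $[V,g]u_s\to0$, so $t^{-1}\|gu_t\|\to\|M^+u\|$. Therefore $M^+$ is
invertible in $\cH_I$.

Write an arbitrary $u\in\cH_I$ as $M^+w$. Then
$e^{-itH}u-\sum_aM_ae^{-itH}w\to0$. By \eqref{e:lim} there are
$w_a\in L^2(X)$ such that
\[
e^{-itH}u-\sum_{a\ne1}e^{-itH_a}w_a\to0 .
\]
By induction the proposition holds for each $H^a$ with $a\ne1$. So
$e^{-itH_a}w_a$ is asymptotic to a sum $\sum_{b\le a}e^{-itH_b}w_{ab}$
with $w_{ab}\in L^2(X_b)\otimes\cB^b$. Thus $u$ belongs to the range of
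$\Omega_+$. Since $\varkappa(H)$ is countable, the spaces $\cH_I$ span
$(\cB^1)^\perp$. This proves Proposition \ref{p:ac}. \qed

\end{document}
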